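\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm, mathrsfs, hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}
\newcommand{\G}{\mathcal{G}}

\title[A Short Proof for Explicit Approximations]{A Short Proof of the Strong Convergence of Explicit Approximations for L\'evy Driven SDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Kumar and Sabanis proved strong convergence, with a rate, of explicit Euler-type schemes for L\'evy driven SDEs whose drift and diffusion coefficients are random and grow super-linearly. We give a short proof of both of their theorems. It rests on one consequence of It\^o's formula and one estimate for the relative increment of the scheme. The argument also removes one assumption and the arbitrarily small loss in the rate. An example shows that a restriction on the exponents, which the original proof uses but the statement omits, cannot be dropped.
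\end{abstract}
\maketitle

\section{Introduction}

Fix a probability space with a filtration $\{\mathscr{F}_t\}_{t\ge0}$ that satisfies the usual conditions. It carries an $m$-dimensional Wiener process $w$ and a Poisson random measure whose intensity $\nu$ is a $\sigma$-finite measure on $(Z,\mathscr{Z})$. The compensated measure is denoted by $\tilde N$. On a bounded interval $[t_0,t_1]$ we study the equation
\begin{align}\label{eq:sde}
dx_t=b_t(x_t)dt+\sigma_t(x_t)dw_t+\int_Z\gamma_t(x_t,z)\tilde N(dt,dz)
\end{align}
in $\mathbb{R}^d$ and its explicit approximations
\begin{align}\label{eq:scheme}
dx^n_t=b^n_t(x^n_{\kappa(t)})dt+\sigma^n_t(x^n_{\kappa(t)})dw_t+\int_Z\gamma^n_t(x^n_{\kappa(t)},z)\tilde N(dt,dz),
\end{align}
where $n\in\mathbb{N}$ and $\kappa(t):=t_0+\lfloor n(t-t_0)\rfloor/n$. The initial values are $\mathscr{F}_{t_0}$-measurable. The coefficients may be random, and are jointly measurable for the predictable $\sigma$-algebra, the Borel sets of $\mathbb{R}^d$ and $\mathscr{Z}$. Left limits are understood in stochastic integrands.

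When the coefficients grow super-linearly, the moments of the classical Euler scheme can diverge \cite{HJK11}. Taming the drift repairs this \cite{HJK12}. The method was carried over to super-linear diffusion coefficients in \cite{S16} and to L\'evy noise in \cite{DKS}. Kumar and Sabanis \cite{KS} allowed both at once, and proved that \eqref{eq:scheme} converges in $\mathcal{L}^p$ with a rate arbitrarily close to $1/p$. Later work treats super-linear jump coefficients \cite{CGW}, time-irregular drifts \cite{BF} and fully implementable schemes \cite{DWZ}, in each case with a similar small loss in the rate.

In this article we give a shorter proof of the two theorems of \cite{KS}. The idea is to divide the increment $x^n_t-x^n_{\kappa(t)}$ by the size of the scheme at the grid point. One conditional estimate for this ratio (Lemma \ref{lem:step}) replaces the three one-step estimates of \cite{KS} and their case distinctions. It gives the moment bound, the convergence and the rate. The estimate itself comes from the same inequality (Lemma \ref{lem:ito}) as everything else, so no Burkholder or Kunita inequality is needed. We also avoid the H\"older separation of the increment from the local Lipschitz constant, which is what causes the loss in the rate.

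Several ingredients are borrowed. Lemma \ref{lem:ito} is a standard Gronwall--Lyapunov inequality; see \cite{HHM} and, with jumps, \cite[Lemma 2.3]{HTN}. Conditional one-step estimates appear in \cite[Lemma 2]{KS}, and with a single exponent for all moments in \cite[Lemma 3.1]{BF}. The use of monotonicity at the grid point in Theorem \ref{thm:conv} goes back to Krylov \cite{Kr}, and the route through convergence in probability is that of \cite{GS,S16}. The splitting of the error in Theorem \ref{thm:rate} follows \cite{S16,KS}, and splitting at an exit time is familiar from \cite{HMS}. What we add is the normalisation of the increment and the energy estimate in Lemma \ref{lem:moment}, which shows that the super-linear diffusion costs nothing on average over time.

We end this section with some notation. Euclidean and Hilbert--Schmidt norms are written $|\cdot|$, inner products $xy$, and the norm of $L^r(\nu)$ is $\|\cdot\|_r$. We put $E_u:=E(\,\cdot\,|\mathscr{F}_u)$. The constant $K$ may change from line to line, but never depends on $n$, on time or on a stopping time. Results of \cite{KS} are numbered as in the arXiv version.

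\section{Assumptions and Description of Results}

The assumptions are those of \cite{KS}, with the same labels. We merge the random variables in the growth conditions into one, which loses no generality. Fix $p_0\ge2$, $L>0$ and $\mathscr{F}_{t_0}$-measurable random variables $M,M^n\ge1$ with
\[
EM^{p_0/2}+\sup_nE(M^n)^{p_0/2}<\infty .
\]
For $R>0$, let $C(R)$ be an $\mathscr{F}_{t_0}$-measurable random variable, and suppose that $\lim_{R\to\infty}P(C(R)>f(R))=0$ for some non-decreasing $f:\mathbb{R}_+\to\mathbb{R}_+$. The inequalities below hold almost surely for all $t$, $x$, $y$ and $n$. For the equation, we assume the following.
\begin{itemize}
\item[\textbf{A-1.}] $E|x_{t_0}|^{p_0}<\infty$.
\item[\textbf{A-2.}] $\{2xb_t(x)+(p_0-1)|\sigma_t(x)|^2\}\vee\|\gamma_t(x)\|_2^2\le L(M+|x|^2)$.
\item[\textbf{A-3.}] $\|\gamma_t(x)\|_{p_0}^2\le L(M+|x|^2)$.
\item[\textbf{A-4.}] If $|x|\vee|y|\le R$, then
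\[
2(x-y)(b_t(x)-b_t(y))+|\sigma_t(x)-\sigma_t(y)|^2+\|\gamma_t(x)-\gamma_t(y)\|_2^2\le C(R)|x-y|^2.
\]
\item[\textbf{A-5.}] If $|x|\le R$, then $|b_t(x)|\le C(R)$.
\item[\textbf{A-6.}] $b_t(x)$ is continuous in $x$.
\end{itemize}
Under these conditions \eqref{eq:sde} has a unique c\`adl\`ag solution \cite{GK}. For the scheme, we assume the following.
\begin{itemize}
\item[\textbf{B-1.}] $\sup_nE|x^n_{t_0}|^{p_0}<\infty$.
\item[\textbf{B-2.}] $\{2xb^n_t(x)+(p_0-1)|\sigma^n_t(x)|^2\}\vee\|\gamma^n_t(x)\|_2^2\le L(M^n+|x|^2)$.
\item[\textbf{B-3.}] $\|\gamma^n_t(x)\|_{p_0}^2\le L(M^n+|x|^2)$.
\item[\textbf{B-4.}] $|b^n_t(x)|^2\vee|\sigma^n_t(x)|^2\le Ln^{1/2}(M^n+|x|^2)$.
\end{itemize}
The distance between the two sets of coefficients is measured by
\[
\eta^n_{t,r}(x):=|b_t(x)-b^n_t(x)|+|\sigma_t(x)-\sigma^n_t(x)|+\max_{j\in\{2,r\}}\|\gamma_t(x)-\gamma^n_t(x)\|_j .
\]
\begin{itemize}
\item[\textbf{AB-1.}] For each $R>0$, $\lim_nE\int_{t_0}^{t_1}I_{\{C(R)\le f(R)\}}\sup_{|x|\le R}\eta^n_{t,2}(x)^2dt=0$.
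\item[\textbf{AB-2.}] $x^n_{t_0}\to x_{t_0}$ in probability.
\end{itemize}

\begin{thm}[{\cite[Theorem 1]{KS}}]\label{thm:conv}
Assume A-1 to A-6, B-1 to B-4, AB-1 and AB-2. Then, for $0<p<p_0$,
\[
\lim_{n\to\infty}\sup_{t_0\le t\le t_1}E|x_t-x^n_t|^p=0.
\]
\end{thm}

For the rate, fix $2\le p<p_1$, $\chi>0$ and $\theta\in(0,1]$. (The bound $p\ge2$ is implicit in \cite{KS}, where It\^o's formula is applied to $|\cdot|^p$.) The next conditions take the place of A-4, A-6, AB-1 and AB-2.
\begin{itemize}
\item[\textbf{A-7.}] Both $2(x-y)(b_t(x)-b_t(y))+(p_1-1)|\sigma_t(x)-\sigma_t(y)|^2$ and $\|\gamma_t(x)-\gamma_t(y)\|_2^2$ are at most $L|x-y|^2$.
\item[\textbf{A-8.}] $\|\gamma_t(x)-\gamma_t(y)\|_p\le L|x-y|$.
\item[\textbf{A-9.}] $|b_t(x)-b_t(y)|\le L(1+|x|^\chi+|y|^\chi)|x-y|$.
\item[\textbf{AB-3.}] $E\int_{t_0}^{t_1}\eta^n_{t,p}(x^n_{\kappa(t)})^pdt\le Ln^{-\theta}$.
\item[\textbf{AB-4.}] $E|x_{t_0}-x^n_{t_0}|^p\le Ln^{-\theta}$.
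\end{itemize}

\begin{thm}\label{thm:rate}
Assume A-1 to A-3, A-5, A-7 to A-9, B-1 to B-4, AB-3 and AB-4. If $(1+\chi\theta)p<p_0$, then, for every $n\in\mathbb{N}$,
\[
\sup_{t_0\le t\le t_1}E|x_t-x^n_t|^p\le Kn^{-\theta}.
\]
\end{thm}

The value $\theta=1$ is allowed, and gives the rate $1/p$ exactly. Assumption B-5 of \cite{KS}, a polynomial bound on $b^n$, is not needed. The rate theorem of \cite{KS} is the following special case.

\begin{cor}[{\cite[Theorem 2]{KS}}]\label{cor:KS}
Let $\delta>0$ satisfy $\chi p(p+\delta)/\delta\le p_0$. If $\chi<1$, suppose also that $p+\delta\le p_0$. Then the A, B and AB assumptions of Theorem \ref{thm:rate}, with $\theta=p/(p+\delta)$, imply
\[
\sup_{t_0\le t\le t_1}E|x_t-x^n_t|^p\le Kn^{-\frac{p}{p+\delta}}.
\]
\end{cor}

\begin{rem}
The proviso $p+\delta\le p_0$ is not written in \cite{KS}, where $\delta$ is thought of as small. It follows from the first condition whenever $\delta\le\chi p$. The proof in \cite{KS} needs more than this for every $\chi$, since it applies Lemma 4 of that paper with the exponent $p+\delta$, which requires $p+\delta\le2p_0/(\chi+2)$. If the proviso is deleted, the statement is false; see Section \ref{sec:example}.
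\end{rem}

The proofs are given in Section \ref{sec:proofs}.

\section{Moment Bounds}

Let $q\ge2$. By Taylor's formula there is a constant $c_q$, with $c_2=1/2$, such that
\begin{align}\label{eq:taylor}
0\le|y+a|^q-|y|^q-q|y|^{q-2}ya\le c_q(|y|^{q-2}|a|^2+|a|^q).
\end{align}
Consider a process $dY_t=\beta_tdt+\alpha_tdw_t+\int_Z\lambda_t(z)\tilde N(dt,dz)$ on an interval $[u,v]$, where $|\beta|+|\alpha|^2+\|\lambda\|_2^2+\|\lambda\|_q^q$ is almost surely integrable in time. Omitting the time index, we set
\[
\G_q(Y):=\frac q2|Y|^{q-2}\{2Y\beta+(q-1)|\alpha|^2\}+c_q\{|Y|^{q-2}\|\lambda\|_2^2+\|\lambda\|_q^q\}.
\]

\begin{lem}\label{lem:ito}
Let $\tau$ be a stopping time with values in $[u,v]$. Suppose that $\G_q(Y)\le c|Y|^q+F-D$ on $[u,\tau)$, where $c\ge0$ is a constant and $F,D\ge0$ are progressively measurable. Then
\[
E_u\Big(|Y_\tau|^q+\int_u^\tau D_sds\Big)\le e^{c(v-u)}E_u\Big(|Y_u|^q+\int_u^\tau F_sds\Big).
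\]
\end{lem}

\begin{proof}
By It\^o's formula and \eqref{eq:taylor}, $|Y|^q$ is the sum of a local martingale and an absolutely continuous process whose derivative is at most $\G_q(Y)$. Hence, for $u\le t\le\tau$,
\[
e^{-c(t-u)}|Y_t|^q+\int_u^te^{-c(s-u)}D_sds\le|Y_u|^q+\int_u^tF_sds+m_t,
\]
where $m$ is a local martingale with $m_u=0$. Stop along a localising sequence, apply $E_u$ and use Fatou's lemma.
\end{proof}

We take $D=0$ except in Lemma \ref{lem:moment}. As a first application, A-2, A-3 and Young's inequality give $\G_{p_0}(x)\le K(|x|^{p_0}+M^{p_0/2})$. With A-1, this yields
\begin{align}\label{eq:xmoment}
\sup_{t_0\le t\le t_1}E|x_t|^{p_0}\le K.
\end{align}

From now on B-1 to B-4 are in force. We write $X:=x^n$, and $\bar b_t,\bar\sigma_t,\bar\gamma_t$ for the coefficients in \eqref{eq:scheme} evaluated at $X_{\kappa(t)}$. Define
\[
\Delta_t:=X_t-X_{\kappa(t)},\quad H_t:=(M^n+|X_{\kappa(t)}|^2)^{1/2},\quad \xi_t:=\frac{\Delta_t}{H_t},\quad \rho_t:=|\xi_t|^2+|\xi_t|^{p_0}.
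\]
The weight $H_t\ge1$ is $\mathscr{F}_{\kappa(t)}$-measurable and constant between grid points. By B-2 to B-4 and interpolation between $L^2(\nu)$ and $L^{p_0}(\nu)$,
\begin{align}\label{eq:frozen}
|\bar b|+|\bar\sigma|\le Kn^{1/4}H,\qquad \|\bar\gamma\|_r\le KH\quad(2\le r\le p_0).
\end{align}
Moreover, $\rho$ controls every power of $\xi$ that we shall meet:
\begin{align}\label{eq:powers}
|\xi|^r(1+|\xi|)^{q-r}\le K\rho\qquad(2\le r\le q\le p_0).
\end{align}

\begin{lem}\label{lem:step}
For every $t\in[t_0,t_1]$,
\[
E_{\kappa(t)}\rho_t\le KE_{\kappa(t)}\int_{\kappa(t)}^t\Big(1+\frac{|\bar\sigma_s|^2}{H_s^2}\Big)ds\le Kn^{-1/2}.
\]
\end{lem}

\begin{proof}
On $[\kappa(t),t]$ the process $\xi$ starts from $0$ and has the coefficients $(\beta,\alpha,\lambda)=(\bar b,\bar\sigma,\bar\gamma)/H$. Let $r\in\{2,p_0\}$. We use \eqref{eq:frozen} together with $|\xi\beta|\le1+|\xi|^2|\beta|^2$ and $|\xi|^{r-2}\le1+|\xi|^r$ to obtain
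\[
\G_r(\xi)\le K|\xi|^r|\beta|^2+K(1+|\xi|^r)(1+|\alpha|^2)\le Kn^{1/2}|\xi|^r+K(1+|\alpha|^2).
\]
The interval has length at most $1/n$, so Lemma \ref{lem:ito} gives the first inequality. The second follows from \eqref{eq:frozen}.
\end{proof}

\begin{lem}\label{lem:moment}
For every stopping time $\tau$ with values in $[t_0,t_1]$, we have $E|X_\tau|^{p_0}\le K$. Furthermore, if $2\le q<p_0$, then
\begin{align}\label{eq:energy}
E\int_{t_0}^{t_1}H_t^q\rho_t\,dt\le Kn^{-1}.
\end{align}
\end{lem}

\begin{proof}
Let $2\le q\le p_0$ and $Y_t:=(\sqrt{M^n},X_t)\in\mathbb{R}^{1+d}$. Then $H_t=|Y_{\kappa(t)}|$, so $(1-|\xi|)H\le|Y|\le(1+|\xi|)H$. Since $X_t=X_{\kappa(t)}+H_t\xi_t$, B-2 and \eqref{eq:frozen} give
\[
2X\bar b+(p_0-1)|\bar\sigma|^2\le LH^2+Kn^{1/4}H^2|\xi|\le KH^2(1+n^{1/2}|\xi|^2).
\]
By \eqref{eq:frozen} and \eqref{eq:powers}, it follows that $\G_q(Y)\le F-D$, where
\[
F:=KH^q(1+n^{1/2}\rho),\qquad D:=(p_0-q)|Y|^{q-2}|\bar\sigma|^2.
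\]
Lemma \ref{lem:step} shows that $EF_s\le KEH_s^q$. Thus, for $\tau\le t$, Lemma \ref{lem:ito} yields
\begin{align}\label{eq:main}
E|Y_\tau|^q+E\int_{t_0}^\tau D_sds\le K+K\int_{t_0}^tEH_s^q\,ds.
\end{align}
For $a_k:=E|Y_{t_0+k/n}|^q$ this reads $a_k\le K+\frac Kn\sum_{j<k}a_j$. By induction, $a_k\le K(1+K/n)^k\le Ke^{K(t_1-t_0)}$. Therefore
\begin{align}\label{eq:H}
\sup_{t_0\le s\le t_1}EH_s^q\le K,
\end{align}
and the right-hand side of \eqref{eq:main} is bounded. The case $q=p_0$ is the first claim.

Now let $q<p_0$. If $|\xi|\le1/2$, then $H\le2|Y|$ and so $H^{q-2}|\bar\sigma|^2\le KD$. Otherwise $\rho\ge1/4$, and $H^{q-2}|\bar\sigma|^2\le Kn^{1/2}H^q\le KF$. Multiplying Lemma \ref{lem:step} by $H_t^q$ and integrating, we conclude that
\[
E\int_{t_0}^{t_1}H_t^q\rho_t\,dt\le KE\int_{t_0}^{t_1}\!\!\int_{\kappa(t)}^t(F_s+D_s)\,ds\,dt\le\frac KnE\int_{t_0}^{t_1}(F_s+D_s)\,ds\le\frac Kn.\qedhere
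\]
\end{proof}

\section{Proof of Main Results}\label{sec:proofs}

Let $e:=x-X$. By \eqref{eq:xmoment}, Lemma \ref{lem:moment} and H\"older's inequality, for any event $A$, any $t$ and $0<p<p_0$,
\begin{align}\label{eq:tail}
E|e_t|^pI_A\le KP(A)^{1-p/p_0}.
\end{align}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:conv}}]
By \eqref{eq:tail}, it suffices to show that $\sup_t|e_t|\to0$ in probability. Fix $\epsilon\in(0,1)$ and $R>1$, and let $\Omega_R:=\{C(R)\le f(R),\,M\le R\}\in\mathscr{F}_{t_0}$. Put $\tau:=t_0$ outside $\Omega_R$, and on $\Omega_R$ put
\[
\tau:=\inf\{t\ge t_0:|e_t|>\epsilon\text{ or }|x_t|>R-1\}\wedge t_1.
\]
For $t<\tau$, the points $x_t$, $X_t$ and $X_{\kappa(t)}$ lie in the ball of radius $R$. On that ball, A-2 and A-5 bound $|b_t|$, $|\sigma_t|$ and $\|\gamma_t\|_2$ by a constant $K_R$.

Write $\eta_t:=\eta^n_{t,2}(X_{\kappa(t)})$. In $\G_2(e)$, we replace $\bar b,\bar\sigma,\bar\gamma$ by the values of $b,\sigma,\gamma$ at $X_{\kappa(t)}$, at a cost of at most $K_R(\eta_t+\eta_t^2)$. We then replace the factor $e_t$ in the drift term by $x_t-X_{\kappa(t)}$, at a cost of at most $K_R|\Delta_t|$. What remains is the left-hand side of A-4. Since $|\Delta_t|\le2R$, we obtain for $t<\tau$
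\begin{align*}
\G_2(e)_t&\le f(R)|e_t+\Delta_t|^2+K_R(|\Delta_t|+\eta_t+\eta_t^2)\\
&\le K_R(|e_t|^2+|\Delta_t|+\eta_t+\eta_t^2).
\end{align*}
Apply Lemma \ref{lem:ito} and truncate at $1$ before taking expectations. This gives
\[
E(1\wedge|e_\tau|^2)\le K_RE(1\wedge|e_{t_0}|^2)+K_RE\int_{t_0}^\tau(|\Delta_t|+\eta_t+\eta_t^2)\,dt.
\]
The right-hand side tends to $0$ by AB-2, AB-1 and the bound $E|\Delta_t|^2\le EH_t^2\rho_t\le Kn^{-1/2}$, which follows from Lemma \ref{lem:step} and \eqref{eq:H}.

On $\Omega_R\cap\{\sup_t|x_t|\le R-1\}$, the inequality $\sup_t|e_t|>\epsilon$ forces $|e_\tau|\ge\epsilon$ by right continuity. Hence
\[
\limsup_{n\to\infty}P\big(\sup_t|e_t|>\epsilon\big)\le P(\Omega_R^c)+P\big(\sup_t|x_t|>R-1\big).
\]
Both terms vanish as $R\to\infty$, the second because $x$ is c\`adl\`ag.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:rate}}]
Let $W_t:=1+|X_t|+|X_{\kappa(t)}|$. By A-7 and A-9,
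\[
|\sigma_t(X_t)-\sigma_t(X_{\kappa(t)})|^2\le KW_t^\chi|\Delta_t|^2 .
\]
Together with A-7 to A-9, this shows that $|b_t(X_t)-\bar b_t|$, $|\sigma_t(X_t)-\bar\sigma_t|$ and $\|\gamma_t(X_t)-\bar\gamma_t\|_j$, for $j\in\{2,p\}$, are all bounded by
\[
\zeta_t:=\eta^n_{t,p}(X_{\kappa(t)})+KW_t^\chi|\Delta_t|.
\]
So, up to errors of size $\zeta_t$, the coefficients of $e$ are the differences of $b,\sigma,\gamma$ between $x_t$ and $X_t$. Since $p<p_1$, we have $(p-1)|a+a'|^2\le(p_1-1)|a|^2+K|a'|^2$. Therefore A-7, A-8 and Young's inequality give
\begin{align}\label{eq:error}
\G_p(e)\le K(|e|^p+|e|^{p-1}\zeta+|e|^{p-2}\zeta^2+\zeta^p)\le K(|e|^p+\zeta^p).
\end{align}

Set $q:=(1+\chi\theta)p<p_0$, $R:=n^{1/(\chi p)}$ and $\tau:=\inf\{t\ge t_0:|X_t|>R\}$. Before $\tau$ we have both $W\le3R$ and $W\le3H(1+|\xi|)$. Hence, by \eqref{eq:powers},
\[
W^{\chi p}|\Delta|^p\le Kn^{1-\theta}W^{q-p}H^p|\xi|^p\le Kn^{1-\theta}H^q\rho .
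\]
Now Lemma \ref{lem:ito}, \eqref{eq:error}, AB-3, AB-4 and \eqref{eq:energy} yield $E|e_{t\wedge\tau}|^p\le Kn^{-\theta}$.

Finally, $P(\tau\le t_1)\le R^{-p_0}E|X_{\tau\wedge t_1}|^{p_0}\le KR^{-p_0}$ by Lemma \ref{lem:moment}. As $p_0-p>\chi p\theta$, inequality \eqref{eq:tail} gives
\[
E|e_t|^p\le E|e_{t\wedge\tau}|^p+KR^{-(p_0-p)}\le Kn^{-\theta}.\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:KS}}]
With $\theta=p/(p+\delta)<1$, the first condition says that $\chi p\le(1-\theta)p_0$. If $\chi\ge1$, then $p_0>(1+\theta)\chi p\ge(1+\chi\theta)p$. If $p+\delta\le p_0$, then $p\le\theta p_0$, and adding the two inequalities gives $p_0\ge(1+\chi)p>(1+\chi\theta)p$. In both cases Theorem \ref{thm:rate} applies.
\end{proof}

\section{An Example}\label{sec:example}

This section is not used in the proofs. It shows that the proviso in Corollary \ref{cor:KS} cannot be deleted, even when $p<p_0$. Take
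\[
p=2,\quad p_0=2.1,\quad p_1=3,\quad \chi=1/4,\quad \delta=2/3.
\]
Then $\chi p(p+\delta)/\delta=2\le p_0$, and the error bound in question is $Kn^{-3/4}$.

We work on $[0,1]$ with $d=m=2$. Let $\ell$ be $\mathscr{F}_0$-measurable, with $P(\ell=2^k)$ proportional to $k^{-2}2^{-4kp_0}$ for $k\ge1$. Then $S:=\ell^4$ has a finite moment of order $p_0$. With $\phi(u):=(-1)\vee(u\wedge1)$, define
\begin{gather*}
\psi_t(x):=I_{\{w^1_t\ge2\}}\,\phi\big(\ell(x^1/S-w^1_t)\big),\\
b_t(x):=(-S\psi_t(x),0),\qquad\sigma_t(x):=\operatorname{diag}\big(S,S\ell^{-1/2}\psi_t(x)\big),\qquad\gamma:=0.
\end{gather*}
The scheme uses the same coefficients, and $x_0=x^n_0=0$.

The coefficients are bounded by $2S$. So all the growth conditions, including B-5 of \cite{KS}, hold with $M=M^n=S^2$, $C(R)=S$ and $f(R)=R$. The function $\psi_t$ is non-decreasing in $x^1$ with Lipschitz constant $\ell/S$. This gives $|\sigma_t(x)-\sigma_t(y)|^2\le-(x-y)(b_t(x)-b_t(y))$, and hence A-7. The drift has Lipschitz constant $\ell=S^\chi$ and is constant on $\{|x|\le S\}$, which gives A-9. Conditions A-8, AB-3 and AB-4 are trivial.

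The solution is $x_t=(Sw^1_t,0)$. The It\^o isometry for the second coordinate of the scheme therefore gives
\[
E|x_1-x^n_1|^2\ge E\int_0^1\ell^7\psi_s(x^n_{\kappa(s)})^2ds.
\]
Take $n=4^k$ and $s\ge1/2$ with $s-\kappa(s)\ge1/(2n)$. Such $s$ form a set of measure $1/4$. The variable $U:=\sqrt n\,(w^1_s-w^1_{\kappa(s)})$ is centred Gaussian, has variance in $[1/2,1]$ and is independent of $\mathscr{F}_{\kappa(s)}$. On the event $\{\ell=2^k,\,w^1_{\kappa(s)}\ge2,\,U\ge0\}$ we have $\psi_s(x^n_{\kappa(s)})=\phi(a-U)$ for an $\mathscr{F}_{\kappa(s)}$-measurable $a$. Whatever the value of $a$, one of the intervals $[0,1]$ and $[3,4]$ is at distance at least $1$ from it. Also $\kappa(s)\ge1/2$, so $P(w^1_{\kappa(s)}\ge2)$ is bounded below. Thus $E(\psi_s(x^n_{\kappa(s)})^2\,|\,\ell=2^k)$ is bounded below by a positive absolute constant, and for some $c>0$
\[
E|x_1-x^n_1|^2\ge c\,2^{7k}k^{-2}2^{-4kp_0}=c\,k^{-2}n^{-0.7}.
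\]
This is not $O(n^{-3/4})$.

\end{document}
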